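\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ra}{{\cal R}}
\newcommand{\G}{{\cal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi_p}
\newcommand{\meas}{{\rm meas}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Failure of the Amann--Zehnder theorem\\
for $p$-Laplacian problems\\
with asymptotically $p$-linear terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem
\[
\left\{
\begin{array}{ll}
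-\Delta_p u\ =\ f(x,u) & \hbox{in $\Omega$,}\\
u\ =\ 0 & \hbox{on $\partial\Omega$,}
\end{array}
\right.
\]
where $\Omega\subset\R^N$ is a bounded domain and $f$ is asymptotically $p$-linear
at zero and at infinity, with both slopes outside the spectrum. For $p=2$, a theorem
of Amann and Zehnder gives a nontrivial solution as soon as an eigenvalue separates
the two slopes.

We show that this theorem does not extend to the minimax eigenvalues of the
$p$-Laplacian. For $N\ge5$ and every $p\ne2$ close to $2$, we construct a smooth
domain and a nonlinearity crossing $\lambda_3$ for which $u\equiv0$ is the only
solution. If $N\ge 2m+3$, as many as $m$ eigenvalues can be crossed. The construction
rests on two sublevel sets which have different cohomological index but can be
deformed into each other once the symmetry is dropped.
\end{abstract}

\section{Introduction}

This paper is concerned with the problem
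\[
(P)\qquad
\left\{
\begin{array}{ll}
-\Delta_p u\ =\ f(x,u) & \hbox{in $\Omega$,}\\
u\ =\ 0 & \hbox{on $\partial\Omega$,}
\end{array}
\right.
\]
where $\Omega\subset\R^N$ is a bounded domain, $p>1$ and
$\Delta_pu=\divg\ph(\nabla u)$. Here $\ph(z)=|z|^{p-2}z$ for a number or a vector $z$.
The nonlinearity is subject to the usual conditions:
\begin{description}
\item[$(h_0)$] $f$ is a Carath\'eodory function, bounded on $\Omega\times[-r,r]$ for each $r>0$;
\item[$(h_1)$] $f(x,t)/\ph(t)\to\lambda^0\in\R$ as $t\to0$, uniformly in $x$;
\item[$(h_2)$] $f(x,t)/\ph(t)\to\lambda^\infty\in\R$ as $|t|\to+\infty$, uniformly in $x$.
\end{description}
Thus $u\equiv0$ solves $(P)$, and one looks for other weak solutions. Let
$\sigma(\Omega)$ be the set of those $\lambda$ for which $-\Delta_pu=\lambda\ph(u)$
has a nontrivial solution in $W^{1,p}_0(\Omega)$.

For $p=2$ and $\lambda^0,\lambda^\infty\notin\sigma(\Omega)$, the Amann--Zehnder
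theorem \cite{AZ} provides a nontrivial solution whenever an eigenvalue lies between
$\lambda^0$ and $\lambda^\infty$. No symmetry of $f$ is needed. For $p\ne2$ the set
$\sigma(\Omega)$ is poorly understood, and minimax sequences need not exhaust it
\cite{Bo}. The eigenvalues which are known to change the topology of the problem are
the values $\lambda_k(\Omega)$ defined through the cohomological index \cite{Pe,PAO}.
The natural question is therefore the following.
\begin{description}
\item[$(Q)$] Assume $(h_0)$--$(h_2)$ and $\lambda^0,\lambda^\infty\notin\sigma(\Omega)$.
If some $\lambda_k(\Omega)$ lies strictly between $\lambda^0$ and $\lambda^\infty$,
must $(P)$ have a nontrivial solution?
\end{description}

All the known partial answers are positive. The cases $k=1,2$ follow from the critical
group computations of Dancer and Perera \cite{DP}. For arbitrary $k$, Perera and
Szulkin \cite{PS} found a nontrivial solution under an additional global bound on the
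primitive of $f$. If $f(x,\cdot)$ is odd, they found one pair of solutions for each
crossed eigenvalue. Candela, Palmieri and Perera \cite{CPP} extended this multiplicity
result, for $p>N$, to principal parts with a coefficient $A(x,u)$. Further results of
Amann--Zehnder type, in which the origin is described by a Morse index, are in
\cite{CD,CDV}. To our knowledge, $(Q)$ itself has remained open for $k\ge3$.

Here we prove that the answer to $(Q)$ is negative, already for $k=3$. More precisely,
if $N\ge2m+3$ and $p\ne2$ is close to $2$, there are a smooth domain and a nonlinearity
which crosses $\lambda_3,\dots,\lambda_{m+2}$ without producing any nontrivial solution
(see Theorem \ref{main}). On the same domain, every odd nonlinearity with the same
slopes has $m$ pairs of nontrivial solutions by \cite{PS}.

We start from the mechanism of \cite{CPP,PS}. There, $(P)$ is compared with one
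homogeneous problem at zero and another at infinity, and a crossing is read as a
difference between the cohomological indices of two sublevel sets. Non--resonance is
used by normalizing a sequence and passing to a homogeneous limit equation. Now, the
index depends on a set together with its antipodal map, and a nonlinearity which is not
odd does not see this map. For instance, two disjoint $m$-spheres have index $1$ if the
antipodal map exchanges them, and index $m+1$ if it preserves each of them. We realize
these two configurations inside the sphere of second eigenfunctions of a ball, by means
of a small potential, and we join them by a path of non--resonant homogeneous problems
which are not odd. The normalization argument, applied along the whole path, then
yields a nonlinearity without nontrivial solutions. The potential is replaced by small
holes, following Cioranescu and Murat \cite{CM}.

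The main analytic difficulty is that we must exclude all the solutions of the perturbed
problems, although $\Delta_p$ degenerates. This is the purpose of Proposition
\ref{stab}, and it is the reason why $p$ is taken close to $2$.

\section{Abstract tools}

We write $\|u\|^p=\int|\nabla u|^pdx$, denote by $|\cdot|_q$ the norm of $L^q$, and set
\[
\Ra(u)\ =\ \frac{\|u\|^p}{|u|_p^p},\qquad p'=\frac p{p-1},\qquad u^\pm=\max\{\pm u,0\}.
\]
Moreover, $B$ is the open unit ball of $\R^N$, $\Sp=\partial B$, and $e_1,\dots,e_N$ is
the standard basis. Functions in $W^{1,p}_0(\Omega)$ are extended by zero.

Let $i(M)$ be the $\Z_2$-cohomological index \cite{FR} of a compact symmetric subset $M$
of a Banach space, with $0\notin M$. We need only the following facts:
\begin{description}
\item[$(i_1)$] if there is an odd continuous map $M\to M'$, then $i(M)\le i(M')$;
\item[$(i_2)$] $i(S^{k-1})=k$;
\item[$(i_3)$] if $L$ is a continuous linear functional, then $i(M)\le i(M\cap\ker L)+1$.
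\end{description}
The last one follows from the continuity and the subadditivity of the index. The numbers
\[
\lambda_k(\Omega)\ =\ \inf\Big\{\max_M\Ra:\ M\subset W^{1,p}_0(\Omega)\setminus\{0\}
\hbox{ compact, symmetric, } i(M)\ge k\Big\}
\]
belong to $\sigma(\Omega)$ (see \cite{Pe,PAO}). If $\Omega$ is Lipschitz, they depend
continuously on $p$ (see \cite{DM}).

In place of a deformation lemma we shall use inverse iteration (cf. \cite{HL}). For
$u\in L^p(B)$, let $\G u\in W^{1,p}_0(B)$ solve $-\Delta_p(\G u)=\ph(u)$. Since
$(-\Delta_p)^{-1}:L^{p'}(B)\to W^{1,p}_0(B)$ is continuous, $\G$ is an odd, positively
$1$-homogeneous, continuous map from $L^p(B)\setminus\{0\}$ to $W^{1,p}_0(B)\setminus\{0\}$.

\begin{lemma}\label{iter}
If $u\in W^{1,p}_0(B)\setminus\{0\}$, then $\Ra(\G u)\le\Ra(u)$. If equality holds, $u$
is an eigenfunction with eigenvalue $\Ra(u)$.
\end{lemma}

\begin{proof}
Let $|u|_p=1$ and $v=\G u$. Testing the equation with $v$ and with $u$, we get from the
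H\"older inequality $\|v\|^p\le|v|_p$ and $1\le\|v\|^{p-1}\|u\|$. Hence
$\|v\|/|v|_p\le\|v\|^{1-p}\le\|u\|$. Equality forces $\int_B\ph(u)v\,dx=|v|_p$, so that
$v$ is a positive multiple of $u$.
\end{proof}

The next lemma contains the topology of the construction. We denote by $\Sigma$ the unit
sphere of ${\rm span}\{e_1,\dots,e_{m+1}\}$.

\begin{lemma}\label{path}
Let $m\ge1$ and $N\ge2m+3$. There is a smooth path $s\in[0,1]\mapsto H_s$, in a finite
dimensional space of polynomials restricted to $\Sp$, such that:
\begin{itemize}
\item[{\sl (a)}] $|H_s|+|\nabla_{\Sp}H_s|>0$ on $\Sp$ for all $s\in[0,1]$;
\item[{\sl (b)}] $H_0$ is even and $H_1=H_0-1$;
\item[{\sl (c)}] $H_0>0$ on $\Sp\cap\{\xi_1=0\}$, and $H_0<1$ on $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the unit sphere of ${\rm span}\{e_{m+2},\dots,e_{2m+2}\}$, and let $X_1$
be the closed $\frac14$-neighborhood of $\Sigma\cup\Sigma'$ in $\Sp$. Take a small round
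$m$-sphere $C\subset\Sp$ near $e_1$. Let $X_0$ be the closed $r$-neighborhood of
$C\cup(-C)$, with $r$ so small that $X_0$ is a tubular neighborhood contained in
${\rm int}\,X_1\setminus\{\xi_1=0\}$. A partition of unity gives a smooth even function
$H$ on $\Sp$, with regular values $0$ and $1$, such that
\[
\{H\le0\}=X_0,\qquad \{H\le1\}=X_1 .
\]

As $\dim\Sp\ge2m+2$, any two embeddings of $S^m\sqcup S^m$ in $\Sp$ are isotopic
\cite{Wh}. By isotopy extension and the uniqueness of closed tubular neighborhoods
\cite[Chapters 4 and 8]{Hi}, there is a smooth path of diffeomorphisms $\psi_t$ of $\Sp$
with $\psi_0={\rm id}$ and $\psi_1(X_0)=X_1$. Follow the path $H\circ\psi_t^{-1}$, and
then the segment from $H\circ\psi_1^{-1}$ to $H-1$. Both ends of this segment are negative
in ${\rm int}\,X_1$, positive outside $X_1$, and have positive outer derivative on
$\partial X_1$. So $0$ is a regular value all along the way. After a reparametrization we
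have a smooth path of smooth functions satisfying {\sl (a)}--{\sl (c)}.

Finally, apply to this path the operator
$P_jH(\xi)=c_j\int_\Sp(1+\xi\cdot\zeta)^jH(\zeta)\,d\zeta$, where $c_j$ is such that
$P_j1=1$. It takes values in the polynomials of degree at most $j$ and commutes with
$O(N)$, so it preserves {\sl (b)}. Moreover, $P_jH_s\to H_s$ in $C^1(\Sp)$ uniformly in
$s$. Hence {\sl (a)} and {\sl (c)} persist for large $j$.
\end{proof}

\section{The non--resonance condition}

In this section we work on the ball, with $\frac32\le p\le\frac52$. Let
$B^+=B\cap\{x_N>0\}$ and $\Lambda_p=\lambda_1(B^+)$. Let $U$ be the positive first
eigenfunction of $B^+$, extended to $B$ as an odd function of $x_N$ and normalized by
$|U|_p=1$. Then $U$ is an eigenfunction of $B$ with eigenvalue $\Lambda_p$
(cf. \cite{ABP}). The first eigenvalue is simple \cite{Li}, so $U$ is invariant under the
orthogonal maps fixing $e_N$. Furthermore, $U\in C^1(B)$ by \cite{To}, and $\nabla U(0)$
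is a positive multiple of $e_N$ by the Hopf lemma \cite{Va}.

For $\xi\in\R^N\setminus\{0\}$, put $U_\xi=|\xi|\,U\circ O^{-1}$, where $O\in O(N)$ and
$Oe_N=\xi/|\xi|$. Put also $U_0=0$. Note that
\[
U_{-\xi}(x)\ =\ -U_\xi(x)\ =\ U_\xi(-x).
\]
When $p=2$ we write $\Phi_\xi$ for $U_\xi$. In this case $\xi\mapsto\Phi_\xi$ is a linear
isometry onto the second eigenspace $E\subset L^2(B)$ of $-\Delta$, whose eigenvalue is
$\Lambda_2$. Define $\pi:L^1(B)\to\R^N$ by $\pi(u)\cdot\xi=\int_Bu\,\Phi_\xi\,dx$.
By symmetry,
\begin{equation}\label{pi}
\pi(U_\xi)\ =\ c_p\,\xi\qquad\hbox{with }\ c_p=\int_BU\,\Phi_{e_N}dx>0.
\end{equation}

\begin{lemma}\label{neg}
There are $\gamma,C>0$, depending only on $N$, such that
\[
\int_B\big(|U|^{-\gamma}+|\nabla U|^{-\gamma}\big)\,dx\ \le\ C
\qquad\hbox{for all $p\in[\frac32,\frac52]$.}
\]
\end{lemma}

\begin{proof}
It is enough to work on $B^+$. The positive constants $c$, $C$, $L$ below depend only on $N$.
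We have $c\le\Lambda_p\le C$. The normalization and the estimate
$|U|_\infty\le4^N\Lambda_p^{N/p}|U|_1$ (see \cite{Li}) give $c\le\bar U\le C$ for
$\bar U=\max U$.

Set $d(x)=\dist(x,\partial B^+)$. Since $|U|_p=1$ and $\bar U\le C$, the set
$\{U\ge c\}$ has measure at least $c$. Thus it contains a point $x_0$ with $d(x_0)\ge c$.
The Harnack inequality \cite{Tr} holds for $U$ on interior balls, with a constant which is
uniform in our range of $p$. Since $B^+$ is convex, $x_0$ can be joined to any $x\in B^+$
by a chain of at most $C(1+|\log d(x)|)$ such balls. Therefore
\begin{equation}\label{low}
U(x)\ \ge\ c\,d(x)^L\qquad\hbox{in $B^+$.}
\end{equation}

By \cite{Sa}, the first eigenfunction of a smooth bounded convex domain is log-concave.
Exhausting $B^+$ by such domains, we see that $W=\log(\bar U/U)$ is convex on $B^+$. As
$\min W=0$ and ${\rm diam}\,B^+=2$, convexity gives $|\nabla W|\ge W/2$. Hence
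\begin{equation}\label{grad}
|\nabla U|\ \ge\ \frac U2\,\log\frac{\bar U}U\ \ge\ \frac{U(\bar U-U)}{2\bar U}
\ \ge\ \frac14\min\{U,\bar U-U\}.
\end{equation}

For $0<t\le\bar U/2$, the set $K_t=\{U>\bar U-t\}$ is convex and $-\Delta_pU\ge c$ in it.
If $K_t$ contains a ball of center $y$ and radius $r$, comparison with
$\bar U-t+c\,(r^{p'}-|x-y|^{p'})$ yields $c\,r^{p'}\le t$, so $r\le Ct^{1/3}$. The volume
of a convex body is at most its inradius times its perimeter, and the perimeter of $K_t$
is at most that of $B$. Thus $\meas(K_t)\le Ct^{1/3}$. Together with \eqref{low} and
\eqref{grad}, this proves the lemma for any $\gamma<\min\{1/L,1/3\}$.
\end{proof}

We shall also use the following inequality: for vectors $y$, $z$ with $X=|y|+|z|>0$,
\begin{equation}\label{el}
\big|\ph(y)-\ph(z)-X^{p-2}(y-z)\big|\ \le\ C\,|p-2|\,X^{p-2}|y-z|.
\end{equation}
By homogeneity we may take $X=1$. Then \eqref{el} follows by integration along the segment
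from $z$ to $y$, because $|D\ph(w)-I|\le C|p-2|\,|w|^{-3/4}$ for $0<|w|\le1$, and
$\big|t-|z|\big|\le|ty+(1-t)z|\le1$.

The next result is the key estimate. Its proof is a linearization in weighted spaces, a
technique used for uniqueness questions in \cite{BL}.

\begin{proposition}\label{stab}
There are $\theta_0,C_0>0$, depending only on $N$, with the following property. Let
$|p-2|\le\theta_0$, $b\in L^\infty(B)$, $|b|_\infty\le\theta_0$, and let
$u\in W^{1,p}_0(B)$ satisfy
\begin{equation}\label{pert}
-\Delta_pu\ =\ (\Lambda_p+b(x))\,\ph(u),\qquad |u|_p=1.
\end{equation}
Then
\begin{equation}\label{quad}
\Big|\int_Bb\,|u|^pdx\Big|\ \le\ C_0\,|b|_\infty^2 .
\end{equation}
Moreover, if $b=0$, then $u=U_\xi$ for some $\xi\in\Sp$.
\end{proposition}

\begin{proof}
Given $u$, set $\xi=\pi(u)/c_p$ and $v=u-U_\xi$, so that $\pi(v)=0$ by \eqref{pi}. Put
\[
X=|\nabla u|+|\nabla U_\xi|,\quad Y=|u|+|U_\xi|,\quad
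D^2=\int_B\big(X^{p-2}|\nabla v|^2+Y^{p-2}v^2\big)dx,
\]
where a term is read as $0$ if the corresponding $X$ or $Y$ vanishes. We claim that, for
suitable $\theta_0$ and $C$,
\begin{equation}\label{claim}
D\ \le\ C\,|b|_\infty .
\end{equation}
If not, there are $p_n\to2$, $|b_n|_\infty\to0$ and solutions $u_n$ of \eqref{pert} with
$D_n>n|b_n|_\infty$. Fix $r_1<2<r_2$ such that $W^{1,r_1}_0(B)$ is compactly embedded in
$L^{r_2}(B)$. We pass to subsequences without further notice, and we proceed in four steps:
\begin{itemize}
\item[1.] $|\xi_n|\to1$;
\item[2.] the weights $X_n^{p_n-2}$ and $Y_n^{p_n-2}$ tend to $1$;
\item[3.] $v_n/D_n\to0$ in $L^{r_2}(B)$, which leads to a contradiction;
\item[4.] \eqref{claim} implies the statement.
\end{itemize}

\noindent{\sl Step 1.}
By \eqref{pert}, $|\nabla u_n|_{p_n}$ is bounded. So $u_n\to u$ weakly in $W^{1,r_1}_0(B)$
and strongly in $L^{r_2}(B)$, with $u\in H^1_0(B)$ and $|u|_2=1$. For $|p-2|\le\frac14$ we have
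\[
|\ph(z)-z|\ \le\ C|p-2|\,(1+|z|^{3/2}),
\]
and $\Lambda_{p_n}\to\Lambda_2$. Passing to the limit in \eqref{pert} against smooth test
functions, we get $u\in E$. Thus $|\pi(u_n)|\to1$. The same argument, applied to the
functions $U$ associated with $p_n$, gives $c_{p_n}\to1$. Hence $|\xi_n|\to1$.

\smallskip\noindent{\sl Step 2.}
By Step 1 and Lemma \ref{neg}, the integrals of $X_n$, $X_n^{-\gamma}$, $Y_n$ and
$Y_n^{-\gamma}$ are bounded. Therefore $X_n^{\kappa(p_n-2)}$ and $Y_n^{\kappa(p_n-2)}$ tend
to $1$ in measure for each fixed $\kappa\in\R$, and are eventually bounded in each $L^q(B)$
with $q<+\infty$. It follows that
\begin{equation}\label{weights}
X_n^{\kappa(p_n-2)}\to1,\quad Y_n^{\kappa(p_n-2)}\to1
\qquad\hbox{in $L^q(B)$, for all $\kappa\in\R$, $q<+\infty$.}
\end{equation}

\noindent{\sl Step 3.}
The functions $\psi_n=v_n/D_n$ satisfy
\begin{equation}\label{norm}
\int_B\big(X_n^{p_n-2}|\nabla\psi_n|^2+Y_n^{p_n-2}\psi_n^2\big)dx\ =\ 1.
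\end{equation}
By \eqref{weights} and the H\"older inequality they are bounded in $W^{1,r_1}_0(B)$. So
$\psi_n\to\psi$ weakly in this space and strongly in $L^{r_2}(B)$, and $\pi(\psi)=0$. The
fields $X_n^{(p_n-2)/2}\nabla\psi_n$ are bounded in $L^2$ and tend to $\nabla\psi$ in the
sense of distributions. Hence $\psi\in H^1_0(B)$.

Subtract the equations of $u_n$ and $U_{\xi_n}$, and divide by $D_n$. By \eqref{el}, for
every $\zeta\in W^{1,p_n}_0(B)$,
\begin{equation}\label{diff}
\begin{split}
&\Big|\int_B\big(X_n^{p_n-2}\nabla\psi_n\cdot\nabla\zeta
-\Lambda_{p_n}Y_n^{p_n-2}\psi_n\zeta\big)dx\Big|\\
&\qquad\le\ C|p_n-2|\int_B\big(X_n^{p_n-2}|\nabla\psi_n||\nabla\zeta|
+Y_n^{p_n-2}|\psi_n||\zeta|\big)dx+\frac1n\,|\zeta|_{p_n}.
\end{split}
\end{equation}
Taking $\zeta\in C_c^\infty(B)$ and using \eqref{weights}, we obtain
$-\Delta\psi=\Lambda_2\psi$. So $\psi\in E$, and $\pi(\psi)=0$ gives $\psi=0$. Since $r_2>2$,
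\eqref{weights} now implies $\int_BY_n^{p_n-2}\psi_n^2\,dx\to0$. Then \eqref{diff} with
$\zeta=\psi_n$ gives $\int_BX_n^{p_n-2}|\nabla\psi_n|^2dx\to0$. This contradicts
\eqref{norm}, and \eqref{claim} is proved.

\smallskip\noindent{\sl Step 4.}
If $b=0$, then $D=0$ and $u=U_\xi$, with $|\xi|=|u|_p=1$. In general, convexity and
\eqref{el} give
\[
0\ \le\ |y|^p-|z|^p-p\,\ph(z)\cdot(y-z)\ \le\ C(|y|+|z|)^{p-2}|y-z|^2 .
\]
The functional $J(u)=\|u\|^p-\Lambda_p|u|_p^p$ and its differential vanish at $U_\xi$.
Therefore $|J(u)|\le CD^2$. As $J(u)=\int_Bb\,|u|^pdx$ by \eqref{pert}, estimate
\eqref{quad} follows from \eqref{claim}.
\end{proof}

\begin{corollary}\label{second}
There is $\theta_N\in\,]0,\min\{\theta_0,\frac12\}]$ such that $\lambda_2(B)=\Lambda_p$ if
$|p-2|<\theta_N$.
\end{corollary}

\begin{proof}
Both numbers tend to $\Lambda_2$ as $p\to2$. So, for $p$ close to $2$, we can apply
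\eqref{quad} to an eigenfunction of $\lambda_2(B)$, with the constant
$b=\lambda_2(B)-\Lambda_p$. We get $|b|\le C_0b^2$, which forces $b=0$ once $|b|<1/C_0$.
\end{proof}

From now on $p$ is fixed, with $0<|p-2|<\theta_N$, and we write $\Lambda=\Lambda_p$. In
particular, $p$ is not an integer. For $a\in C(\overline B)$ define
\[
Ta(\xi)\ =\ 2\int_Ba(x)\,\big(U_\xi^+(x)\big)^pdx,\qquad\xi\in\Sp .
\]
We have $T1=1$ and $T(a\circ O)=(Ta)\circ O$ for $O\in O(N)$. Since
$U_\xi^-(x)=U_\xi^+(-x)$, we also have
\begin{equation}\label{T}
Ta(\xi)\ =\ \int_B\Big(a(x)\,(U_\xi^+)^p+a(-x)\,(U_\xi^-)^p\Big)dx .
\end{equation}
The following lemma adapts the classical computation of the multipliers of the $p$-cosine
transform. It is the only place where $p\ne2$ is needed.

\begin{lemma}\label{onto}
There is a linear map $H\mapsto a$, from the polynomials restricted to $\Sp$ into
$C^\infty(\overline B)$, such that $Ta=H$. It sends $1$ to $1$, and even functions to even
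functions.
\end{lemma}

\begin{proof}
Fix $\ell\ge1$. It suffices to find $\beta\in C_c^\infty(0,1)$ such that $T$ maps
$\beta(|x|)Y(x/|x|)$ to $Y$ for every spherical harmonic $Y$ of degree $\ell$. By the
Funk--Hecke formula \cite{Gr}, for $g\in C[-1,1]$,
\[
\int_\Sp g(\xi\cdot\zeta)Y(\zeta)\,d\zeta=\mu(g)\,Y(\xi),\quad
\mu(g)=|S^{N-2}|\int_{-1}^1g(t)P_\ell(t)(1-t^2)^{\frac{N-3}2}dt,
\]
where $P_\ell$ is a polynomial with $P_\ell(1)=1$. Write $U_\xi(r\zeta)=w(r,\xi\cdot\zeta)$.
Then $w(r,t)/r\to|\nabla U(0)|\,t$ uniformly in $t$, as $r\to0$. Setting
$I(\alpha)=\mu((t^+)^\alpha)$, it is enough to prove that $I(p)\ne0$. Indeed, the continuous
function $r\mapsto\mu(w^+(r,\cdot)^p)$ is then nonzero for small $r$, and $\beta$ can be chosen.

For $\alpha>2$ and $t=\xi\cdot\zeta$, we have
\[
\Delta_\Sp(t^+)^\alpha\ =\ \alpha(\alpha-1)(t^+)^{\alpha-2}-\alpha(\alpha+N-2)(t^+)^\alpha .
\]
Integrating against $Y$, we get
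\[
(\alpha-\ell)(\alpha+\ell+N-2)\,I(\alpha)\ =\ \alpha(\alpha-1)\,I(\alpha-2).
\]
As $p\notin\Z$, $I(p)=0$ would imply $I(p+2j)=0$ for all $j\ge1$. This is impossible,
because $P_\ell(1)>0$ gives $I(\alpha)>0$ for large $\alpha$.
\end{proof}

Let $N\ge2m+3$, and let $a_s$ correspond to the path $H_s$ of Lemma \ref{path}. Then
$(s,x)\mapsto a_s(x)$ is smooth, $Ta_s=H_s$, $a_0$ is even and $a_1=a_0-1$. Define
\[
b_s(x,t)\ =\ \left\{\begin{array}{ll}
a_s(x)&\hbox{if $t\ge0$,}\\
a_s(-x)&\hbox{if $t<0$.}
\end{array}\right.
\]
In particular, $b_0=a_0$ and $b_1=a_0-1$ do not depend on $t$.

\begin{proposition}\label{nonres}
If $\delta>0$ is small enough, then for every $s\in[0,1]$ the problem
\begin{equation}\label{hom}
-\Delta_pu\ =\ \big(\Lambda-\delta\,b_s(x,u)\big)\ph(u),\qquad u\in W^{1,p}_0(B),
\end{equation}
has only the trivial solution.
\end{proposition}

\begin{proof}
Otherwise, since \eqref{hom} is positively homogeneous, there are $\delta_n\to0^+$,
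$s_n\to s$ and solutions $u_n$ with $|u_n|_p=1$. They are bounded in $W^{1,p}_0(B)$. A
subsequence converges in $L^p(B)$, and its limit is an eigenfunction with eigenvalue
$\Lambda$. By Proposition \ref{stab}, this limit is $U_\xi$ for some $\xi\in\Sp$.

Estimate \eqref{quad}, with $b=-\delta_nb_{s_n}(x,u_n)$, gives
\[
\int_B\Big(a_{s_n}(x)(u_n^+)^p+a_{s_n}(-x)(u_n^-)^p\Big)dx\ =\ O(\delta_n).
\]
By \eqref{T}, in the limit we obtain $H_s(\xi)=0$.

Next we derive an identity of Kazdan--Warner type (cf. \cite{KW}). Let $g_n$ be the right
hand side of \eqref{hom} at $u_n$, and let $A$ be a skew-symmetric matrix. The function $u_n$
minimizes $\frac1p\|v\|^p-\int_Bg_nv\,dx$ on $W^{1,p}_0(B)$, and
$\|u_n\circ e^{\tau A}\|=\|u_n\|$. So the differentiable function
$\tau\mapsto\int_Bg_n\,(u_n\circ e^{\tau A})\,dx$ has a maximum at $\tau=0$. This means that
$\int_Bg_n\,D_Au_n\,dx=0$, where $D_A=Ax\cdot\nabla$. Now,
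\[
p\,g_nD_Au_n=\big(\Lambda-\delta_na_{s_n}(x)\big)D_A(u_n^+)^p
+\big(\Lambda-\delta_na_{s_n}(-x)\big)D_A(u_n^-)^p .
\]
As $\divg(Ax)=0$, an integration by parts and a division by $\delta_n$ yield
\[
\int_B\Big((D_Aa_{s_n})(x)\,(u_n^+)^p+(D_Aa_{s_n})(-x)\,(u_n^-)^p\Big)dx\ =\ 0 .
\]
In the limit, $T(D_Aa_s)(\xi)=0$. Since $T$ commutes with rotations, this reads
$A\xi\cdot\nabla_\Sp H_s(\xi)=0$. The vectors $A\xi$ fill the tangent space of $\Sp$ at $\xi$.
Hence $\nabla_\Sp H_s(\xi)=0$, against Lemma \ref{path}{\sl (a)}.
\end{proof}

\section{Main result}

We can now state the answer to $(Q)$. The constant $\theta_N$ is that of Corollary \ref{second}.

\begin{theorem}\label{main}
Let $m\ge1$, $N\ge2m+3$ and $0<|p-2|<\theta_N$. Then there exist a smooth domain $\Omega$,
obtained from $B$ by removing finitely many disjoint closed balls, two numbers
$\lambda^0,\lambda^\infty\notin\sigma(\Omega)$, and a continuous function
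$f:\overline\Omega\times\R\to\R$ such that:
\begin{itemize}
\item[{\sl (i)}] $\lambda^0<\lambda_3(\Omega)\le\dots\le\lambda_{m+2}(\Omega)<\lambda^\infty$;
\item[{\sl (ii)}] $f$ is smooth for $t\ne0$ and strictly increasing in $t$, and for some
$t_0>1$
\[
f(x,t)=\lambda^0\ph(t)\ \hbox{ if $|t|\le1/t_0$,}\qquad
f(x,t)=\lambda^\infty\ph(t)\ \hbox{ if $|t|\ge t_0$;}
\]
\item[{\sl (iii)}] $u\equiv0$ is the only weak solution of $(P)$ in $W^{1,p}_0(\Omega)$.
\end{itemize}
The same statement holds with $\lambda^0$ and $\lambda^\infty$ interchanged in {\sl (i)}.
\end{theorem}

For $\delta>0$ and $K=1+|a_0|_\infty$, we set
\[
V=\delta(a_0+K)>0,\qquad\lambda^0=\Lambda+\delta K,\qquad\lambda^\infty=\lambda^0+\delta,
\]
\[
Q(u)=\|u\|^p+\int_BV|u|^pdx,\qquad
q_s(x,t)=\lambda^0+\delta\big(a_0(x)-b_s(x,t)\big).
\]
Thus $q_0\equiv\lambda^0$, $q_1\equiv\lambda^\infty$, and \eqref{hom} is the same as
\begin{equation}\label{homV}
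-\Delta_pu+V\ph(u)\ =\ q_s(x,u)\ph(u),\qquad u\in W^{1,p}_0(B).
\end{equation}

The proof of Theorem \ref{main} relies on two more lemmas. The first one will locate the
eigenvalues.

\begin{lemma}\label{levels}
If $\delta>0$ is small enough, then:
\begin{itemize}
\item[{\sl (a)}] if $u\in W^{1,p}_0(B)$, $|u|_p=1$, $Q(u)\le\lambda^0$ and $\pi(u)\cdot e_1=0$,
then $\Ra(\G u)<\Lambda$;
\item[{\sl (b)}] there is an odd continuous map $\Gamma:S^{m+1}\to W^{1,p}_0(B)$ such that
$Q(u)<\lambda^\infty|u|_p^p$ for all $u\in\Gamma(S^{m+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
{\sl (a)} If this fails, there are $\delta_n\to0^+$ and $u_n$ with $|u_n|_p=1$,
$\pi(u_n)\cdot e_1=0$ and
\[
\|u_n\|^p+\delta_n\int_Ba_0|u_n|^pdx\ \le\ \Lambda\ \le\ \Ra(\G u_n).
\]
By Lemma \ref{iter} we have $\|u_n\|^p\ge\Lambda$, and so $\int_Ba_0|u_n|^pdx\le0$. A
subsequence converges to some $u$, weakly in $W^{1,p}_0(B)$ and strongly in $L^p(B)$. Then
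$\Ra(u)\le\Lambda\le\Ra(\G u)$. Lemma \ref{iter} and Proposition \ref{stab} imply $u=U_\xi$
with $\xi\in\Sp$, and $\xi_1=0$ by \eqref{pi}. As $a_0$ is even, \eqref{T} gives
$H_0(\xi)=\int_Ba_0|U_\xi|^pdx\le0$. This contradicts Lemma \ref{path}{\sl (c)}.

\smallskip\noindent
{\sl (b)} For $\xi\in\Sigma$ we have $U_\xi^-=U_{-\xi}^+$ and, by Lemma \ref{path},
\begin{equation}\label{parts}
\frac{Q(U_\xi^\pm)}{|U_\xi^\pm|_p^p}\ =\ \lambda^0+\delta H_0(\xi)\ <\ \lambda^\infty .
\end{equation}
Using paths of the kind considered in \cite{CFG}, define for $\xi\in\Sigma$
\[
\Gamma(\xi,t)=\left\{\begin{array}{ll}
U_\xi^+-(1-2t)\,U_\xi^-&\hbox{if $0\le t\le\frac12$,}\\[3pt]
\big((2-2t)(U_\xi^+)^p+(2t-1)(U_{e_1}^+)^p\big)^{1/p}&\hbox{if $\frac12\le t\le1$,}\\[3pt]
-\Gamma(-\xi,-t)&\hbox{if $-1\le t<0$.}
\end{array}\right.
\]
This map is odd and continuous, and $\Gamma(\xi,\pm1)$ does not depend on $\xi$. So it is
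defined on the suspension $S^{m+1}$ of $\Sigma$. For $0\le t\le\frac12$ the required
inequality follows from \eqref{parts}, because $U_\xi^+U_\xi^-=0$. For $\frac12\le t\le1$ it
follows from \eqref{parts} and the pointwise bound
$|\nabla(v^p+w^p)^{1/p}|^p\le|\nabla v|^p+|\nabla w|^p$, valid for $v,w\ge0$.
\end{proof}

We fix $\delta$ so small that Proposition \ref{nonres} and Lemma \ref{levels} apply, and
that $q_s\ge\Lambda/2$ for all $s$.

The second lemma trades $V$ for holes. Results of this type are classical (see \cite{CM,AB});
we include a proof because $V$ is not constant. Recall that $p<N$. For $\eps>0$, let $Z_\eps$
be the set of points $z\in\eps\Z^N$ such that the closed cube $C_z$ with center $z$ and side
$\eps$ is contained in $B$. Define $r_z$ by
\[
\kappa\,r_z^{N-p}=V(z)\,\eps^N,\qquad
\kappa=|S^{N-1}|\Big(\frac{N-p}{p-1}\Big)^{p-1},
\]
and set $\Omega_\eps=B\setminus\bigcup_{z\in Z_\eps}\overline{B_{r_z}(z)}$. The radii $r_z$
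are of order $\eps^{N/(N-p)}=o(\eps)$. Hence $\Omega_\eps$ is a smooth connected open set
for small $\eps$.

\begin{lemma}\label{holes}
Let $\eps\to0$ along a sequence, and let $u_\eps\in W^{1,p}_0(\Omega_\eps)$ converge weakly
to $u$ in $W^{1,p}_0(B)$. Then:
\begin{itemize}
\item[{\sl (a)}] $Q(u)\le\liminf\|u_\eps\|^p$.
\item[{\sl (b)}] There are functions $w_\eps$, depending only on $\Omega_\eps$, such that for
each $\zeta\in C_c^\infty(B)$ we have $w_\eps\zeta\in W^{1,p}_0(\Omega_\eps)$,
$w_\eps\zeta\to\zeta$ in $L^p(B)$ and $\|w_\eps\zeta\|^p\to Q(\zeta)$.
\item[{\sl (c)}] If $-\Delta_pu_\eps=g_\eps$ in $\Omega_\eps$ and $g_\eps\to g$ in
$L^{p'}(B)$, then $-\Delta_pu+V\ph(u)=g$ in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho$ be the geometric mean of $\eps$ and $\eps^{N/(N-p)}$, and let
$E_\eps=\bigcup_zB_\rho(z)$. Then $\meas(E_\eps)\to0$ and $\eps^N\rho^{p-N}\to0$.

\smallskip\noindent
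{\sl (a)} Let $m_z(r)$ be the mean of $u_\eps$ on $\partial B_r(z)$. For $0<r<r'\le\eps/2$,
the H\"older inequality in polar coordinates gives
\begin{equation}\label{means}
\kappa\,r^{N-p}\,|m_z(r')-m_z(r)|^p\ \le\ \int_{r<|x-z|<r'}|\nabla u_\eps|^pdx .
\end{equation}
Taking $r=r_z$ and $r'=\rho$, we find
\begin{equation}\label{cap}
\int_{E_\eps}|\nabla u_\eps|^pdx\ \ge\ \sum_zV(z)\,\eps^N|m_z(\rho)|^p .
\end{equation}
Taking $r=\rho$ and $r'=\eps/2$ in \eqref{means}, and using the Poincar\'e inequality on
each cube, we find
\[
\sum_z\int_{C_z}|u_\eps-m_z(\rho)|^pdx\ \le\ C\big(\eps^p+\eps^N\rho^{p-N}\big)\|u_\eps\|^p\ \to\ 0 .
\]
So the right hand side of \eqref{cap} tends to $\int_BV|u|^pdx$. Moreover,
$1_{B\setminus E_\eps}\nabla u_\eps$ converges weakly to $\nabla u$ in $L^p$, and thus
$\|u\|^p\le\liminf\int_{B\setminus E_\eps}|\nabla u_\eps|^pdx$. This proves {\sl (a)}.

\smallskip\noindent
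{\sl (b)} Let $w_\eps$ be the continuous function which is $0$ on the holes, $1$ outside
$E_\eps$, and radial and $p$-harmonic in each annulus $r_z<|x-z|<\rho$. Then $0\le w_\eps\le1$
and, uniformly in $z$,
\[
\int_{B_\rho(z)}|\nabla w_\eps|^pdx
=\kappa\,r_z^{N-p}\Big(1-(r_z/\rho)^{\frac{N-p}{p-1}}\Big)^{1-p}=(1+o(1))\,V(z)\,\eps^N .
\]
The gradient of $w_\eps\zeta$ equals $\nabla\zeta$ outside $E_\eps$, and it differs from
$\zeta\nabla w_\eps$ by $o(1)$ in $L^p(E_\eps)$. This proves {\sl (b)}.

\smallskip\noindent
{\sl (c)} The function $u_\eps$ minimizes $\frac1p\|v\|^p-\int g_\eps v\,dx$ on
$W^{1,p}_0(\Omega_\eps)$. Compare it with $w_\eps\zeta$ and use {\sl (a)} and {\sl (b)}. By
density, $u$ minimizes $\frac1pQ(v)-\int gv\,dx$ on $W^{1,p}_0(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\Omega=\Omega_\eps$ and show that, for $\eps$ small enough:
\begin{itemize}
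\item[1.] for all $s\in[0,1]$, the problem
\begin{equation}\label{homO}
-\Delta_pu=q_s(x,u)\ph(u),\qquad u\in W^{1,p}_0(\Omega_\eps),
\end{equation}
has only the trivial solution;
\item[2.] $\lambda^0<\lambda_3(\Omega_\eps)$;
\item[3.] $\lambda_{m+2}(\Omega_\eps)<\lambda^\infty$;
\item[4.] there is a function $f$ satisfying {\sl (ii)} and {\sl (iii)}.
\end{itemize}

\noindent{\sl Step 1.}
Otherwise there are $\eps_n\to0$, $s_n\to s$ and solutions $u_n$ of \eqref{homO} with
$|u_n|_p=1$. They are bounded in $W^{1,p}_0(B)$. A subsequence converges weakly, and in
$L^p(B)$, to some $u\ne0$. The map $(s,x,t)\mapsto q_s(x,t)\ph(t)$ is continuous and bounded
by $C|t|^{p-1}$. So the right hand sides converge to $q_s(x,u)\ph(u)$ in $L^{p'}(B)$. By
Lemma \ref{holes}{\sl (c)}, $u$ solves \eqref{homV}, against Proposition \ref{nonres}.

The choices $s=0$ and $s=1$ show that $\lambda^0,\lambda^\infty\notin\sigma(\Omega_\eps)$.

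\smallskip\noindent{\sl Step 2.}
Let $L(u)=\pi(u)\cdot e_1$. For small $\eps$,
\begin{equation}\label{impl}
u\in W^{1,p}_0(\Omega_\eps)\setminus\{0\},\quad\Ra(u)\le\lambda^0,\quad L(u)=0
\quad\Longrightarrow\quad\Ra(\G u)<\Lambda .
\end{equation}
Indeed, a sequence of counterexamples with $\eps\to0$, normalized in $L^p$, would have a weak
limit point $u$. By Lemma \ref{holes}{\sl (a)} and the continuity of $\G$, this $u$ would
contradict Lemma \ref{levels}{\sl (a)}.

Let $M\subset W^{1,p}_0(\Omega_\eps)\setminus\{0\}$ be compact and symmetric, with
$\Ra\le\lambda^0$ on $M$. By \eqref{impl} and Corollary \ref{second}, we have
$\Ra<\lambda_2(B)$ on the compact symmetric set $\G(M\cap\ker L)$. Hence this set has index
at most $1$, and $(i_1)$, $(i_3)$ give $i(M)\le2$. It follows that
$\lambda_3(\Omega_\eps)\ge\lambda^0$. The inequality is strict because
$\lambda^0\notin\sigma(\Omega_\eps)$.

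\smallskip\noindent{\sl Step 3.}
Approximate the map $\Gamma$ of Lemma \ref{levels}{\sl (b)} by means of a partition of unity
on $S^{m+1}$, and take the odd part. In this way we may assume that $\Gamma$ has values in a
finite dimensional subspace $F$ of $C_c^\infty(B)$. By Lemma \ref{holes}{\sl (b)}, the convex
functions $\zeta\mapsto\|w_\eps\zeta\|^p$ and $\zeta\mapsto|w_\eps\zeta|_p^p$ converge on $F$
to $Q(\zeta)$ and $|\zeta|_p^p$. The convergence is therefore uniform on compact sets. So, for
small $\eps$, $w_\eps\Gamma$ is an odd continuous map from $S^{m+1}$ to
$W^{1,p}_0(\Omega_\eps)\setminus\{0\}$, and $\Ra<\lambda^\infty$ on its image. By $(i_1)$ and
$(i_2)$, this image has index at least $m+2$.

\smallskip\noindent{\sl Step 4.}
Fix $\eps$ for which the first three steps hold. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$
on $]-\infty,-1]$ and to $1$ on $[1,+\infty[$. For $\eta>0$, set $f_\eta(x,0)=0$ and
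\[
f_\eta(x,t)\ =\ q_{\chi(\eta\log|t|)}(x,t)\,\ph(t)\qquad\hbox{if $t\ne0$.}
\]
Since $\partial_tf_\eta\ge\big((p-1)\Lambda/2-C\eta\big)|t|^{p-2}$ for $t\ne0$, the function
$f_\eta$ satisfies {\sl (ii)} for small $\eta$, with $t_0=e^{1/\eta}$.

Suppose that $\eta_n\to0$ and that $(P)$ with $f=f_{\eta_n}$ has a solution $u_n\ne0$. Put
$\tau_n=|u_n|_p$ and $v_n=u_n/\tau_n$. Then
\begin{equation}\label{last}
-\Delta_pv_n=q_{s_n(x)}(x,v_n)\ph(v_n),\qquad
s_n(x)=\chi\big(\eta_n\log\tau_n+\eta_n\log|v_n(x)|\big),
\end{equation}
where the right hand side of the equation is $0$ on $\{v_n=0\}$. The sequence $(v_n)_n$ is
bounded in $W^{1,p}_0(\Omega)$. Along a subsequence, $v_n\to v$ in $L^p(\Omega)$ and a.e.,
with $|v|_p=1$, and $\chi(\eta_n\log\tau_n)\to s\in[0,1]$. At almost every point where
$v(x)\ne0$ we have $\eta_n\log|v_n(x)|\to0$. Hence $s_n(x)\to s$ there, because $\chi$ is
Lipschitz. It follows that the right hand side of \eqref{last} tends to $q_s(x,v)\ph(v)$ a.e.
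in $\Omega$, and also in $L^{p'}(\Omega)$. Thus $v$ is a nontrivial solution of \eqref{homO},
against Step 1. So $f=f_\eta$ satisfies {\sl (iii)} for small $\eta$.

The last assertion of the theorem is obtained by using $1-\chi$ in place of $\chi$.
\end{proof}

\begin{remark}
The counterexample does not depend on the choice of the minimax sequence. Step 3 uses an odd
image of a sphere, so it also bounds the Dr\'abek--Robinson eigenvalues \cite{DR}, which are
not smaller than the $\lambda_k$. Corollary \ref{second} and Step 2 apply without change to the
Krasnoselskii genus, whose eigenvalues are not larger than the $\lambda_k$. Hence {\sl (i)}
holds for all three sequences.
\end{remark}

\begin{remark}
In view of \cite{AZ} and \cite{DP}, neither $p=2$ nor a crossing of $\lambda_1$ or $\lambda_2$
can occur in a counterexample. Theorem \ref{main} does not decide whether $(Q)$ has a positive
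answer when $2\le N\le4$, when $p$ is far from $2$, or when $f$ is independent of $x$.
\end{remark}

\end{document}
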